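\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Stab}{Stab}

\title{Hyperfiniteness of convergence actions on totally disconnected spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

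\begin{document}

\maketitle

\begin{abstract}
We prove that every convergence action of a countable group on a totally disconnected compact metrizable space has a hyperfinite orbit equivalence relation. In particular, this holds for the action of any finitely generated group, accessible or not, on its space of ends. For a convergence action on an arbitrary compact metrizable space, we obtain hyperfiniteness outside countably many connected components. This reduces the hyperfiniteness problem for convergence actions to actions on continua, a case that we do not settle.
\end{abstract}

\section{Introduction}

This paper is about the Borel complexity of convergence actions. These were introduced by Gehring and Martin \cite{GM} as an abstraction of the action of a Kleinian group on the sphere. Examples include the action of a finitely generated group on its space of ends or on its Floyd boundary \cite{Karlsson}, and the boundary action of a group acting properly on a proper hyperbolic space \cite{Tukia, Bow99}.

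A countable Borel equivalence relation is \emph{hyperfinite} when it can be exhausted by an increasing sequence of Borel equivalence relations with finite classes. The first convergence actions known to induce hyperfinite relations were those of free groups on their boundaries, by work of Dougherty, Jackson and Kechris \cite{DJK}. Huang, Sabok and Shinko \cite{HSS} treated cubulated hyperbolic groups, and Marquis and Sabok \cite{MS} treated all hyperbolic groups; see also \cite{NV}. Karpinski \cite{Kar} proved hyperfiniteness on the Bowditch boundary of a finitely generated relatively hyperbolic group.

The actions in this list are geometrically finite, so all but countably many of their points are conical limit points. This leaves the question of whether \emph{every} convergence action of a countable group induces a hyperfinite relation. To our knowledge, the answer was not known even for actions on the Cantor set. Kunnawalkam Elayavalli, Oyakawa, Shinko and Spaas \cite{KEOSS} proved hyperfiniteness on the boundary of a countable tree for a class of actions that includes the acylindrical ones. This applies to the ends of a group that are detected by one splitting over finite subgroups. However, Dunwoody \cite{Dun} constructed inaccessible finitely generated groups, and for these no bound on the size of a cut suffices to separate all pairs of ends \cite{TW}.

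We answer the question for all totally disconnected spaces, with no finiteness assumption on the group, and we reduce the general case to the connected one.

\begin{theorem}\label{A}
Let a countable group $G$ act as a convergence group on a compact metrizable space $Z$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a countable $G$-invariant family $\cC$ of connected components of $Z$ such that the orbit equivalence relation on $Z\setminus\bigcup\cC$ is hyperfinite.
\item The orbit equivalence relation on $Z$ is hyperfinite if and only if, for each component $C$, the orbit equivalence relation of $\Stab_G(C)$ on $C$ is hyperfinite.
\end{enumerate}
In particular, the orbit equivalence relation is hyperfinite whenever $Z$ is totally disconnected.
\end{theorem}

\begin{corollary}\label{B}
Each of the following actions induces a hyperfinite orbit equivalence relation.
\begin{enumerate}[label=\textup{(\roman*)}]
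\item The action of a finitely generated group on its space of ends. More generally, the action on the ends of a connected locally finite graph of any countable group acting properly on that graph.
\item The boundary action of a countable group acting properly by isometries on a proper geodesic hyperbolic space with totally disconnected boundary.
\item Any convergence action of a countable group on a compact metrizable space in which every component $C$ with more than one point and with infinite stabilizer is equivariantly homeomorphic to a Bowditch boundary of $\Stab_G(C)$, this stabilizer being finitely generated and relatively hyperbolic.
\end{enumerate}
\end{corollary}

No cocompactness or bounded geometry is assumed in Corollary \ref{B}. On the other hand, Theorem \ref{A} says nothing when $Z$ is connected, so we fall short of answering the question for all convergence actions.

The proof has two steps. We first show that the clopen subsets of $Z$ are generated by an invariant nested family (Theorem \ref{nested}). For this we apply the structure tree theorem of Dicks and Dunwoody \cite{DD} repeatedly, to graphs obtained from Sageev's construction \cite{Sageev}. Nested families for actions on Cantor sets were studied earlier by Bowditch \cite{Bow02}. We give a full argument, since our groups need not be finitely generated.

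Our nested family may have infinitely many orbits, and then infinitely many of its members can lie between two given ones. It therefore need not come from a simplicial tree, and a point of $Z$ need not determine a ray. In the second step we recover a ray by keeping only those neighbourhoods of the point whose orbit has least index among all smaller neighbourhoods. Selecting markers by a minimality condition goes back to \cite{DJK} and is also used in \cite{MS}. Outside countably many components, our selection produces one or two sequences for each point, up to initial segments. We conclude with a finite index argument, as in \cite{NV, Oya}.

In related work, Oyakawa \cite{Oya} showed that each countable acylindrically hyperbolic group has a hyperbolic Cayley graph on which it acts acylindrically, non-elementarily and with hyperfinite boundary action. Karpinski and Miraftab \cite{KM} study hyperfiniteness of boundary actions by means of tree decompositions.

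\section{Preliminaries}

Complements are denoted by $U^c$, and the two \emph{sides} of a set $U$ are $U$ and $U^c$. A subset is \emph{nontrivial} if both of its sides are nonempty.

\subsection{Hyperfinite equivalence relations}

For a Borel function $f\colon Q\to Q$ on a standard Borel space, the \emph{tail equivalence relation} $E_t(f)$ relates $p$ and $q$ when $f^m(p)=f^n(q)$ for some $m,n\in\N$. We use the following facts. The first is \cite[Corollary 8.2]{DJK}, and the others can be found in \cite[Proposition 1.3]{JKL}.

\begin{thm}\label{hyp}
Let $E$ and $F$ be countable Borel equivalence relations.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $f$ is a countable-to-one Borel function, then $E_t(f)$ is hyperfinite.
\item If $E$ is Borel reducible to $F$ and $F$ is hyperfinite, then $E$ is hyperfinite.
\item If $F\subseteq E$ is hyperfinite and each $E$-class contains finitely many $F$-classes, then $E$ is hyperfinite.
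\item If the underlying space is a countable union of $E$-invariant Borel sets on each of which $E$ is hyperfinite, then $E$ is hyperfinite.
\end{enumerate}
\end{thm}

\subsection{Cuts and nested families}

The \emph{corners} of two subsets $U,V$ of a set are $U\cap V$, $U\cap V^c$, $U^c\cap V$ and $U^c\cap V^c$. We say that $U$ and $V$ \emph{cross} if all four corners are nonempty, and that they are \emph{nested} otherwise. Thus $U$ and $V$ are nested exactly when a side of one is contained in a side of the other. A family is nested if its members are pairwise nested. The next lemma is standard in the theory of cuts; see for instance \cite{Kron}.

\begin{lem}\label{corner}
Suppose that $U$ and $V$ cross and that $N$ is nested with both. Then $N$ is nested with every corner of $U$ and $V$.
\end{lem}

\begin{proof}
Some side $N_1$ of $N$ lies in a side $U'$ of $U$, and some side $N_2$ of $N$ lies in a side $V'$ of $V$. If $N_1\neq N_2$, then $U'\cup V'$ is the whole set, so the corner $(U')^c\cap (V')^c$ is empty. This is impossible, so $N_1=N_2\subseteq U'\cap V'$. Hence $N_1$ lies in one corner and in the complement of each of the others.
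\end{proof}

Let $X$ be a connected graph, not necessarily locally finite. For a set $A$ of vertices, let $\delta A$ be the set of edges with exactly one endpoint in $A$. We call $A$ a \emph{cut} if $\delta A$ is finite. The cuts form a Boolean algebra. A cut is \emph{tight} if both of its sides are nonempty and induce connected subgraphs.

\begin{thm}[{Dicks and Dunwoody \cite[Theorem II.2.20 and Remark II.2.21]{DD}}]\label{DD}
Every connected graph has a nested family of tight cuts which is invariant under all automorphisms of the graph and generates the Boolean algebra of cuts.
\end{thm}

\subsection{Convergence actions}

An action of a countable group $G$ by homeomorphisms on a compact metric space $Z$ is a \textbf{convergence action} if every sequence of distinct elements of $G$ has a subsequence $(g_n)$ for which there are $a,b\in Z$ with $g_n\to a$ uniformly on compact subsets of $Z\setminus\{b\}$.

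Recall that $Z$ has only countably many clopen subsets, and that two points lie in the same connected component exactly when they belong to the same clopen sets. If $Z$ is perfect, then every nonempty clopen set is infinite and so has positive diameter. We use the convergence property only through the following lemma.

\begin{lem}\label{finite}
Let $G$ act as a convergence group on a perfect compact metric space $Z$, and let $W\subseteq Z$ be a nontrivial clopen set.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each $\varepsilon>0$, there are only finitely many $g\in G$ such that both sides of $gW$ have diameter at least $\varepsilon$.
\item For each clopen set $V$, there are only finitely many $g\in G$ such that $gW$ crosses $V$.
\item For all nontrivial clopen sets $V\subseteq U$, there are only finitely many $g\in G$ such that $V\subseteq gW\subseteq U$. In particular, $W$ has finite stabilizer.
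\end{enumerate}
\end{lem}

\begin{proof}
If (i) fails, choose a sequence $(g_n)$ of distinct such elements, together with points $a,b$ as in the definition. The side of $W$ that does not contain $b$ is compact, so the diameters of its images under $g_n$ tend to $0$. This is a contradiction.

If $gW$ crosses $V$, then each side of $gW$ meets both $V$ and $V^c$. Its diameter is then at least the distance between $V$ and $V^c$, which is positive, so (ii) follows from (i). If $V\subseteq gW\subseteq U$, then the sides of $gW$ have diameter at least $\min\{\diam V,\diam U^c\}>0$, so (iii) also follows from (i).
\end{proof}

\section{Nested Families of Clopen Sets}

Throughout this section, a countable group $G$ acts as a convergence group on a nonempty perfect compact metric space $Z$. By a \textbf{wall system} we mean a $G$-invariant family of nontrivial clopen subsets of $Z$ that is closed under taking complements. It is \textbf{cofinite} if it consists of finitely many $G$-orbits. Our goal is the following.

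\begin{thm}\label{nested}
There is a nested wall system that generates the Boolean algebra of all clopen subsets of $Z$.
\end{thm}

We build this system by adding finitely many orbits at a time. The first lemma reduces the addition of a clopen set to the case where it crosses nothing chosen so far.

\begin{lem}\label{uncross}
Let $\cN$ be a cofinite nested wall system. Every clopen set is a finite union of clopen sets that are nested with all members of $\cN$.
\end{lem}

\begin{proof}
For a clopen set $V$, let $m(V)$ be the number of members of $\cN$ that cross $V$. It is finite by Lemma \ref{finite}(ii), and we argue by induction on it. There is nothing to prove if $m(V)=0$. Otherwise choose $N\in\cN$ crossing $V$, and write $V=(V\cap N)\cup(V\cap N^c)$. A member of $\cN$ that is nested with $V$ is also nested with $N$, so by Lemma \ref{corner} it is nested with both pieces. The set $N$ is nested with both pieces as well. Hence $m(V\cap N)<m(V)$ and $m(V\cap N^c)<m(V)$.
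\end{proof}

Next we associate a graph to a cofinite wall system, following Sageev \cite{Sageev}.

\begin{defn}
Let $\cF$ be a cofinite wall system. An \textbf{orientation} of $\cF$ is a subset $x\subseteq\cF$ which contains exactly one side of each member of $\cF$ and in which any two members intersect. The vertices of the graph $X(\cF)$ are the orientations $x$ for which the diameters of the members of $x$ are bounded away from $0$. Two vertices $x,y$ are adjacent if $x\setminus y$ has exactly one element.
\end{defn}

Each element of $G$ is a uniformly continuous map with uniformly continuous inverse, so $G$ acts on $X(\cF)$ by automorphisms. Any three distinct points $z_1,z_2,z_3\in Z$ determine a vertex
\[
m(z_1,z_2,z_3)=\{U\in\cF : U \text{ contains at least two of } z_1,z_2,z_3\},
\]
and this assignment is $G$-equivariant. For $U\in\cF$, let $X_U$ be the set of vertices $x$ with $U\in x$.

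\begin{lem}\label{graph}
Let $\cF$ be a cofinite wall system.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Any two vertices $x,y$ of $X(\cF)$ are joined by a path all of whose vertices contain $x\cap y$. In particular, $X(\cF)$ is connected.
\item For each $U\in\cF$, the set $X_U$ is a cut. If $U$ is nested with all members of $\cF$, then $|\delta X_U|\leq 1$.
\item There is a $G$-equivariant homomorphism of Boolean algebras $A\mapsto\widehat A$, from the cuts of $X(\cF)$ to the clopen subsets of $Z$, such that $\widehat{X_U}=U$ for all $U\in\cF$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $U\in x\setminus y$, then $U\in x$ and $U^c\in y$, so the diameters of both sides of $U$ have a positive lower bound depending only on $x$ and $y$. Thus $x\setminus y$ is finite, by Lemma \ref{finite}(i) and cofiniteness. Suppose that $x\neq y$. Let $S$ be minimal under inclusion in $x\setminus y$, and put $x'=(x\setminus\{S\})\cup\{S^c\}$. If some $T\in x\setminus\{S\}$ were disjoint from $S^c$, then $T\subsetneq S$, and $T\notin y$ because $S^c\in y$. This contradicts the minimality of $S$. So $x'$ is an orientation, and it is a vertex because $\diam S^c>0$. It is adjacent to $x$, it contains $x\cap y$, and $|x'\setminus y|=|x\setminus y|-1$. The statement follows by induction.

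(ii) An edge of $\delta X_U$ has endpoints $x,y$ with $x\setminus y=\{U\}$, and it is determined by $x$. Let $W\in\cF\setminus\{U,U^c\}$ be nested with $U$, and fix a side $W'$ of $W$ contained in a side of $U$. Then $W'$ is disjoint from $U\in x$ or from $U^c\in y$. Since $x$ and $y$ contain the same side of $W$, we get $W'\notin x$. Hence $x$ is determined by which of the members of $\cF$ crossing $U$ it contains. There are finitely many such members by Lemma \ref{finite}(ii), and if there are none then there is at most one possibility for $x$.

(iii) Let $A$ be a cut. Let $\cW_A\subseteq\cF$ be the union of the symmetric differences $x\triangle y$ over all edges $\{x,y\}\in\delta A$. This is a finite set closed under complements. If two vertices have the same intersection with $\cW_A$, then the path between them given by (i) uses no edge of $\delta A$. So whether a vertex $x$ belongs to $A$ depends only on $x\cap\cW_A$.

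Let $O$ be an atom of the finite partition of $Z$ generated by $\cW_A$. For all distinct $z_1,z_2,z_3\in O$, we have
\[
m(z_1,z_2,z_3)\cap\cW_A=\{U\in\cW_A: O\subseteq U\}.
\]
Therefore either all of these vertices lie in $A$ or none does. Define $\widehat A$ to be the set of $\xi\in Z$ such that $m(z_1,z_2,z_3)\in A$ for all distinct $z_1,z_2,z_3$ sufficiently close to $\xi$. Every neighbourhood of a point contains three distinct points, since $Z$ is perfect. It follows that $\widehat A$ is a union of atoms, hence clopen, and that $\widehat{A^c}=(\widehat A)^c$. It is immediate from the definition that the map preserves finite intersections, is equivariant, and sends $X_U$ to $U$.
\end{proof}

\begin{prop}\label{step}
Let $\cN$ be a cofinite nested wall system and let $V$ be a clopen set. There is a cofinite nested wall system $\cN'\supseteq\cN$ such that $V$ belongs to the Boolean algebra generated by $\cN'$.
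\end{prop}

\begin{proof}
We may assume that $V$ is nontrivial. By Lemma \ref{uncross}, it is a union of nontrivial clopen sets $V_1,\dots,V_r$, each nested with all members of $\cN$. Let $\cF$ consist of $\cN$ and the sides of all the translates $gV_i$. This is a cofinite wall system. Since $\cN$ is invariant, each member of $\cN$ is nested with every member of $\cF$.

Apply Theorem \ref{DD} to the connected graph $X(\cF)$. Each $X_{V_i}$ is a cut, so there are finitely many cuts $A_1,\dots,A_s$ in the resulting nested family such that every $X_{V_i}$ is a Boolean combination of them. Let $\cN'$ consist of $\cN$ and the sides of those sets $g\widehat{A_j}$ which are nontrivial. This is a cofinite wall system, and by Lemma \ref{graph}(iii) the algebra it generates contains each $V_i$, and hence $V$.

It remains to check that $\cN'$ is nested. A homomorphism of Boolean algebras sends an empty corner to an empty corner, so the sets $g\widehat{A_j}$ are pairwise nested. Now let $N\in\cN$ and $A=gA_j$. Suppose that $A$ crosses $X_N$. Then each side of $A$ meets both $X_N$ and its complement. Both sides of $A$ are connected, so each of them spans an edge of $\delta X_N$. This gives two distinct edges of $\delta X_N$, contrary to Lemma \ref{graph}(ii). Thus $A$ is nested with $X_N$, and so $\widehat A$ is nested with $N$.
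\end{proof}

\begin{proof}[Proof of Theorem \ref{nested}]
Enumerate the clopen sets as $V_1,V_2,\dots$ and put $\cN_0=\emptyset$. Let $\cN_n$ be obtained by applying Proposition \ref{step} to $\cN_{n-1}$ and $V_n$. The union of the increasing sequence $(\cN_n)$ is the required wall system.
\end{proof}

\section{Hyperfiniteness of the convergence action}

Until the proof of Theorem \ref{A}, we keep the assumptions of the previous section and fix a nested wall system $\cN$ as in Theorem \ref{nested}. We write $E$ for the orbit equivalence relation on $Z$. For $\xi\in Z$, put
\[
\cN_\xi=\{U\in\cN:\xi\in U\}.
\]
Since $\cN$ generates the clopen sets, $\cN_\xi=\cN_\eta$ if and only if $\xi$ and $\eta$ lie in the same component.

Two members $U,V$ of $\cN_\xi$ are nested and intersect. So either they are comparable under inclusion or $U\cup V=Z$. The second alternative is impossible when both lie in a nontrivial set. Consequently, for each $U\in\cN_\xi$, the family
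\[
L_\xi(U)=\{W\in\cN_\xi: W\subseteq U\}
\]
is linearly ordered by inclusion.

\begin{defn}
For $U,V\in\cN_\xi$, write $U\sim_\xi V$ if some member of $\cN_\xi$ is contained in $U\cap V$. The $\sim_\xi$-classes are the \textbf{directions} at $\xi$. The point $\xi$ is \textbf{regular} if $\cN_\xi$ has no minimal element under inclusion and there are exactly one or two directions at $\xi$. We write $Z_0$ for the set of regular points.
\end{defn}

The relation $\sim_\xi$ is indeed transitive: witnesses to $U\sim_\xi V$ and $V\sim_\xi W$ both belong to $L_\xi(V)$, and the smaller of the two witnesses $U\sim_\xi W$. Note also that $U\not\sim_\xi V$ implies $U\cup V=Z$, since comparable members are equivalent.

\begin{lem}\label{countable}
The set $Z\setminus Z_0$ is the union of a countable $G$-invariant family of components. In particular, $Z_0$ is an invariant Borel set.
\end{lem}

\begin{proof}
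Regularity is $G$-invariant and depends only on $\cN_\xi$. So it suffices to show that only countably many families $\cN_\xi$ arise from points that are not regular. If $\cN=\emptyset$, there is only one such family. Otherwise every point has at least one direction, and there are two cases.

Suppose first that $\cN_\xi$ has a minimal element $U$. We claim that $U$ determines $\cN_\xi$. Assume that $U$ is also a minimal element of $\cN_\eta$, and let $V\in\cN_\xi$. By minimality, either $U\subseteq V$ or $V^c\subseteq U$. In the first case $\eta\in V$. In the second case the inclusion is strict, because $\xi\in U\cap V$. The minimality of $U$ in $\cN_\eta$ then gives $\eta\notin V^c$. Thus $\cN_\xi\subseteq\cN_\eta$, and equality holds by symmetry.

Suppose next that $U_1,U_2,U_3\in\cN_\xi$ lie in three different directions. We claim that
\[
\cN_\xi=\{V\in\cN: V \text{ contains at least two of } U_1^c,U_2^c,U_3^c\}.
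\]
Each $V\in\cN_\xi$ is inequivalent to at least two of the $U_i$, and so it contains their complements. Conversely, if $V$ contains two of the nonempty sets $U_i^c$, then $V^c$ contains at most one of them. By what we have just shown, $V^c\notin\cN_\xi$, that is, $V\in\cN_\xi$.

In both cases $\cN_\xi$ is determined by finitely many members of the countable set $\cN$.
\end{proof}

Fix a function $\ell\colon\cN\to\N$ such that $\ell(U)=\ell(V)$ if and only if $U$ and $V$ lie in the same $G$-orbit. By Lemma \ref{finite}(iii), for all $V\subseteq U$ in $\cN$ and all $k\in\N$,
\begin{equation}\label{between}
\{W\in\cN: V\subseteq W\subseteq U \text{ and } \ell(W)\leq k\}\quad\text{is finite.}
\end{equation}

\begin{defn}
For $\xi\in Z_0$, the set of \textbf{records} at $\xi$ is
\[
R_\xi=\{W\in\cN_\xi:\ell(W)\leq\ell(W')\text{ for all }W'\in L_\xi(W)\}.
\]
\end{defn}

This definition involves no basepoint, and $R_{g\xi}=gR_\xi$ for all $g\in G$. Although the order $L_\xi(U)$ need not be discrete, the records in it always form a sequence.

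\begin{lem}\label{records}
Let $\xi\in Z_0$ and $U\in\cN_\xi$. Every member of $L_\xi(U)$ contains a record at $\xi$, and the records in $L_\xi(U)$ can be listed as an infinite strictly decreasing sequence $W_0\supsetneq W_1\supsetneq W_2\supsetneq\cdots$.
\end{lem}

\begin{proof}
For $V\in L_\xi(U)$, any member of $L_\xi(V)$ with the least value of $\ell$ is a record contained in $V$. Since $\cN_\xi$ has no minimal element, it follows that the linear order $R_\xi\cap L_\xi(U)$ is nonempty and has no least element.

Now fix $V\in R_\xi\cap L_\xi(U)$. If $W$ is a record with $V\subseteq W\subseteq U$, then $V\in L_\xi(W)$, and so $\ell(W)\leq\ell(V)$. By \eqref{between}, there are only finitely many such $W$. Thus every element of $R_\xi\cap L_\xi(U)$ has only finitely many elements above it, which proves the lemma.
\end{proof}

For $U\in R_\xi$, let $\sigma_\xi(U)$ be the largest record at $\xi$ that is strictly contained in $U$. It exists by Lemma \ref{records}, and the sets $\sigma_\xi^n(U)$, for $n\geq0$, are exactly the records contained in $U$. Two records in the same direction contain a common member of $\cN_\xi$, and hence a common record. So for $U,V\in R_\xi$ we have
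\begin{equation}\label{tail}
U\sim_\xi V\iff \sigma_\xi^m(U)=\sigma_\xi^n(V)\text{ for some }m,n\in\N.
\end{equation}

Giving $\cN$ the discrete topology, define
\[
\Omega=\{(\xi,U)\in Z_0\times\cN: U\in R_\xi\},\qquad \sigma(\xi,U)=(\xi,\sigma_\xi(U)).
\]
The conditions $U\in R_\xi$ and $\sigma_\xi(U)=V$ are built from the clopen conditions $\xi\in W$ by quantifying over the countable set $\cN$. Hence $\Omega$ is a Borel set and $\sigma\colon\Omega\to\Omega$ is a Borel map. The group $G$ acts diagonally on $\Omega$, and this action commutes with $\sigma$. Let $F$ be the countable Borel equivalence relation on $\Omega$ given by
\[
(\xi,U)\,F\,(\eta,V)\iff \text{there is } g\in G \text{ with } g\xi=\eta\text{ and } gU\sim_\eta V.
\]

\begin{lem}\label{F}
The relation $F$ is hyperfinite.
\end{lem}

\begin{proof}
Choose a representative of each $G$-orbit in $\cN$, and fix a Borel linear order on $Z$. Given $(\xi,U)\in\Omega$, let $\overline U$ be the representative of the orbit of $U$. By Lemma \ref{finite}(iii), there are finitely many $g\in G$ with $gU=\overline U$. Let $\overline\xi$ be the least of the corresponding points $g\xi$, and put $\tau(\xi,U)=(\overline\xi,\overline U)$. The map $\tau\colon\Omega\to\Omega$ is Borel, is constant on each $G$-orbit, and takes each orbit into itself. Its set $Q$ of fixed points is therefore a Borel transversal for the action of $G$ on $\Omega$.

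Define $f\colon Q\to Q$ by $f=\tau\circ\sigma$. This is a Borel map. It is countable-to-one, because it preserves the $E$-class of the first coordinate and $\cN$ is countable. Since $\sigma$ is equivariant, $f^m(\tau(p))=\tau(\sigma^m(p))$ for all $p\in\Omega$ and $m\in\N$. Hence, for $p,q\in\Omega$,
\[
\tau(p)\,E_t(f)\,\tau(q)\iff \sigma^m(gp)=\sigma^n(q)\text{ for some } g\in G \text{ and } m,n\in\N.
\]
By \eqref{tail}, the right-hand side is equivalent to $p\,F\,q$. So $\tau$ is a Borel reduction of $F$ to $E_t(f)$, and $F$ is hyperfinite by parts (i) and (ii) of Theorem \ref{hyp}.
\end{proof}

\begin{prop}\label{regular}
The restriction of $E$ to $Z_0$ is hyperfinite.
\end{prop}

\begin{proof}
Let $E'$ be the countable Borel equivalence relation on $\Omega$ that relates $(\xi,U)$ and $(\eta,V)$ when $\xi\,E\,\eta$. It contains $F$. Every point in the $E'$-class of $(\xi,U)$ is $F$-equivalent to a point $(\xi,W)$ with $W\in R_\xi$, and two such points are $F$-equivalent whenever their second coordinates lie in the same direction at $\xi$. Since $\xi$ is regular, each $E'$-class contains at most two $F$-classes. By Lemma \ref{F} and Theorem \ref{hyp}(iii), $E'$ is hyperfinite.

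Finally, fix an enumeration of $\cN$ and let $U(\xi)$ be the first member of $R_\xi$ in it. The map $\xi\mapsto(\xi,U(\xi))$ is a Borel reduction of $E|_{Z_0}$ to $E'$.
\end{proof}

We now drop the assumption that $Z$ is perfect and prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{A}]
Let $P$ be the perfect kernel of $Z$. It is closed and invariant, and $Z\setminus P$ is countable. A component of $Z$ with more than one point is perfect, so it lies in $P$. Therefore each point of $Z\setminus P$ is a component of $Z$, and the components of $P$ are components of $Z$.

If $P$ is empty, part (i) holds with $\cC$ the family of all components. Otherwise, the action on $P$ is again a convergence action, and the preceding results apply to it. Let $\cC$ consist of the singletons in $Z\setminus P$ and the components of $P$ whose points are not regular. By Lemma \ref{countable} and Proposition \ref{regular}, this family satisfies (i).

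For (ii), note that an element of $G$ which takes a point of a component $C$ into $C$ must stabilize $C$. So $E|_C$ is the orbit equivalence relation of $\Stab_G(C)$ on $C$, and it is hyperfinite if $E$ is. Conversely, suppose that $E|_C$ is hyperfinite for every component $C$. For each translate $C'$ of $C$, choose an element of $G$ that takes $C'$ to $C$. These choices give a Borel reduction of $E|_{GC}$ to $E|_C$, so $E|_{GC}$ is hyperfinite. The space $Z$ is the union of $Z\setminus\bigcup\cC$ and the countably many invariant Borel sets $GC$ with $C\in\cC$. Hence $E$ is hyperfinite, by (i) and Theorem \ref{hyp}(iv).

If $Z$ is totally disconnected, then every component is a point, and the condition in (ii) holds trivially.
\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
(i) Let $G$ act properly on a connected locally finite graph $\Gamma$. The space $Z$ of ends of $\Gamma$ is compact, metrizable and totally disconnected. It is well known that the action on $Z$ is a convergence action, and we recall the argument.

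Fix a vertex $o$. By properness, every sequence of distinct elements of $G$ has a subsequence $(g_n)$ such that $g_no\to a$ and $g_n^{-1}o\to b$ for some ends $a,b$. Let $K\subseteq Z\setminus\{b\}$ be compact. Choose a finite connected set $S$ of vertices, containing $o$, such that the component $D_b$ of $\Gamma\setminus S$ containing $b$ contains no end in $K$. The subgraph $Y=\Gamma\setminus D_b$ is connected, contains $o$, and contains a ray representing each end in $K$. Now let $S'$ be any finite set of vertices, and let $D_a$ be the component of $\Gamma\setminus S'$ containing $a$. For large $n$, we have $g_n^{-1}S'\subseteq D_b$ and $g_no\in D_a$. Then $g_nY$ is connected, misses $S'$ and meets $D_a$, so it lies in $D_a$. Thus $g_n\to a$ uniformly on $K$, and Theorem \ref{A} applies. The first assertion of (i) is the case of a Cayley graph.

(ii) The boundary is compact and metrizable, and the action on it is a convergence action \cite{Tukia, Bow99}. So Theorem \ref{A} applies.

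(iii) If a component is a point or has finite stabilizer, then the orbit equivalence relation on it has finite classes. On every other component it is hyperfinite by \cite[Corollary B]{Kar}, which states that a finitely generated group hyperbolic relative to finitely many subgroups induces a hyperfinite relation on its Bowditch boundary. Theorem \ref{A}(ii) completes the proof.
\end{proof}

\end{document}
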